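\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cp}{\mathbb{C}P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sN}{\mathcal N}
\newcommand{\sL}{\mathcal L}
\newcommand{\KO}{\widetilde{KO}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Tors}{Tors}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[The circle transfer and structure sets of $\cp^n$]{The circle transfer and the higher smooth structure sets of complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57R65, 55Q55}
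\keywords{complex projective space, smooth structure set, circle transfer, cokernel of $J$}

\begin{abstract}
We give a short proof of the theorem of Kalu\v zn\'y and Macko on the torsion in the smooth structure sets of $\cp^n\times D^k$ for $n,k\leq6$. Products of the circle transfer reduce the normal invariants to those of two-cell complexes, and a closed formula gives the signature obstruction. The four extensions that the theorem left open are shown to split.
\end{abstract}

\maketitle

\section{Introduction}

For $k\geq1$ and $2n+k\geq5$, write $\sS_{n,k}=\sS_\partial^{\mathrm{DIFF}}(\cp^n\times D^k)$ for the smooth structure group relative to the boundary, and $T_{n,k}$ for its torsion subgroup. Kalu\v zn\'y and Macko \cite[Thm.~2.1]{KMII}, building on \cite{KMI}, found $T_{n,k}$ for $1\leq n,k\leq6$ up to four extensions. The purpose of this article is to obtain these groups by a shorter route, which uses no result of those two papers.

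We start from the surgery exact sequence \cite{Wall}. The normal invariants are
\[
\sN_{n,k}=[\Sigma^k\cp^n_+,G/O]\cong\pi_k(G/O)\oplus[\Sigma^k\cp^n,G/O],
\]
and the surgery obstruction is a homomorphism $\sigma_{n,k}\colon\sN_{n,k}\to L_{2n+k}(\Z)$. The odd $L$-groups of $\Z$ vanish. Hence $\sS_{n,k}\cong\ker\sigma_{n,k}$ for even $k$, while for odd $k$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\coker\sigma_{n,k+1}\to\sS_{n,k}\to\sN_{n,k}\to0.
\end{equation}
Our main observation is that, in this range and at the prime $2$, the group $\sN_{n,k}$ can be computed as if $\cp^n$ were a wedge of suspensions of $\cp^2$ and at most one sphere.

\section{The Main Theorems}

\begin{thm}\label{thm:main}
For $1\leq n,k\leq6$ and $2n+k\geq5$, the group $T_{n,k}$ is given by Table~\ref{tab:T}. The image of $L_{2n+k+1}(\Z)$ is the underlined summand, and is zero where nothing is underlined.
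\end{thm}

\begin{table}[ht]
\centering
$\begin{array}{|c|c|c|c|c|c|c|}\hline
k\backslash n&1&2&3&4&5&6\\\hline
1&-&0&\underline{\Z_4}&0&\underline{\Z_2}&0\\\hline
2&-&\Z_2&\Z_2^3&\Z_2\oplus\Z_3&\Z_2^2\oplus\Z_3&\Z_2^3\\\hline
3&0&\underline{\Z_2}&\underline{\Z_2}\oplus\Z_2^2&\underline{\Z_2}\oplus\Z_2&\Z_2\oplus\Z_3&\underline{\Z_2}\oplus\Z_2\oplus\Z_3\\\hline
4&0&\Z_4&\Z_4\oplus\Z_2\oplus\Z_3&\Z_4\oplus\Z_3&\Z_4\oplus\Z_2\oplus\Z_3&\Z_4^2\oplus\Z_3\\\hline
5&\underline{\Z_{28}}&0&\underline{\Z_{16}}&0&\underline{\Z_8}\oplus\Z_2&\Z_4\\\hline
6&\Z_2^2&\Z_3&\Z_2\oplus\Z_3&\Z_2^2&\Z_2^4&\Z_4\oplus\Z_2^2\\\hline
\end{array}$
\medskip
\caption{The groups $T_{n,k}$}\label{tab:T}
\end{table}

All sums in the table are direct. For $(n,k)=(3,3),(4,3),(6,3),(5,5)$ the extension \eqref{eq:ses} was left open in \cite{KMII}.

The table in \cite{KMII} also has a row $k=0$, which goes back to Brumfiel \cite{Bru71} and Kasilingam \cite{Kas}. Since $\sS^{\mathrm{DIFF}}(\cp^n)$ is only a subset of the Whitney sum group $[\cp^n,G/O]$, we define $T_{n,0}$ as the set of its elements of finite order.

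\begin{thm}\label{thm:closed}
For $n=3,4,5,6$, the set $T_{n,0}$ is a subgroup isomorphic to $0$, $\Z_4$, $\Z_2^2\oplus\Z_3$, $\Z_2\oplus\Z_3$, respectively.
\end{thm}

The entry for $(n,k)=(3,0)$ is printed as $\Z_2$ in \cite{KMII}. That is the torsion of $[\cp^3,G/O]$, but its generator has Arf invariant one, as is also computed in \cite[Sec.~4]{KMII}.

\begin{remark}[Methods and Organization]
The proof in \cite{KMII} runs four pages of Brumfiel's spectral sequence, with differentials obtained from James numbers and the homotopy types of stunted projective spaces. It then evaluates the Arf invariant on each generator, and takes the signature obstructions from the computer calculations of \cite{KMI}.

Like \cite{KMII}, we use Sullivan's splitting of $G/O$. In Section~\ref{sec:N} we replace the spectral sequence by the classes $t^2$, $t^3$, $\nu t$ and $\nu^2t$, where $t$ is the circle transfer. They exist on all of $\cp^6$, and the relation $t^2=\eta t$ controls their orders. In Section~\ref{sec:obstr} a single element of Arf invariant one suffices in each case where there is one. We express the signature obstruction through the $\hat A$-class, so that neither the kernel of $J$ nor generators of $\sN_{n,k}$ have to be found. Section~\ref{sec:proofs} completes the proofs. We do not treat the further results of \cite{KMII} on the forgetful map to the topological structure set.
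\end{remark}

\begin{remark}[Earlier Work]
The relation $t^2=\eta t$ is a form of the known identity $d^2=\eta d$ for circle actions; see \cite{Hes} and compare \cite[Sec.~4]{Mat}. The groups in Lemma~\ref{lem:M} are not new: the extension in $M_6$ is solved in \cite{Kas}, the one in $M_{14}$ in \cite{KMII}, and we claim no novelty for the Toda brackets involved. The comparison of Thom classes in Section~\ref{sec:obstr} is a classical device of Atiyah--Hirzebruch, Adams and Sullivan; see \cite{AH,AdII} and \cite[Ch.~5]{MM}. The group $T_{3,1}$ is due to Brumfiel \cite{Bru71}. Smooth structures on $\cp^3\times S^k$ are studied in \cite{BKS}, and on $\cp^n$ for large $n$ in \cite{HKX}.
\end{remark}

\section{The Normal Invariants}\label{sec:N}

By Sullivan's theorem \cite[Thm.~5.18]{MM}, for every prime $p$ there is an equivalence of spaces
\begin{equation}\label{eq:sullivan}
G/O_{(p)}\simeq BSO_{(p)}\times C_p,
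\end{equation}
where $C_p$ is the cokernel of $J$ space. Let $\phi$ be the composite $Q_0S^0\simeq SG\to G/O\to C_p$. For $i\geq2$ it identifies $\pi_iC_p$ with the $p$-part of $\ker d_{\mathbb R}/\im J$, where $d_{\mathbb R}\colon\pi_i^s\to\pi_iKO$ is the unit map \cite{AdIV}. For a suspension $X$ it gives a natural homomorphism from the stable cohomotopy group $\{X,S^0\}$ to $[X,C_p]$.

We take the stable stems through dimension $18$, with their notation and relations, from \cite[Ch.~XIII, XIV]{Toda}. For the mod $2$ Adams spectral sequence of the sphere in that range see \cite[Ch.~11]{BR}. Throughout, $x$ generates $H^2(\cp^n)$ and $Y_d=S^d\cup_\eta e^{d+2}$. Since $Sq^2x^{2i-1}=x^{2i}$, we have
\begin{equation}\label{eq:pieces}
\Sigma^k(\cp^{2i}/\cp^{2i-2})\simeq Y_{k+4i-2}.
\end{equation}

The first factor of \eqref{eq:sullivan} contributes the following groups, known from \cite{Fujii}.

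\begin{lemma}\label{lem:KO}
For even $n$, the graded group $\KO^*(\cp^n)$ is free, lies in even degrees, and consists of realifications of complex classes. For odd $n$, restriction to $\cp^{n-1}$ is split surjective with kernel $\KO^*(S^{2n})$.
\end{lemma}

\begin{proof}
By Wood's equivalence $KO\wedge\cp^2\simeq\Sigma^2KU$, the group $\KO^*(Y_{4i-2})$ is $\Z$ in even degrees and zero in odd degrees. By induction, $\KO^*(\cp^{2i})$ is free and even, and it surjects onto $\KO^*(\cp^{2i-2})$. This surjection factors through $\KO^*(\cp^{2i-1})$, which gives the odd case. Finally, the image of realification is the kernel of multiplication by $\eta$.
\end{proof}

\subsection{The Odd-Primary Part}

\begin{lemma}\label{lem:odd}
Let $p$ be odd, $1\leq n\leq6$ and $0\leq k\leq6$. Then $[\Sigma^k\cp^n,C_p]$ is trivial, except that it has order $3$ when $p=3$ and
\[
k=0,3,\ n=5,6;\qquad k=2,\ n=4,5;\qquad k=4,\ n\geq3;\qquad k=6,\ n=2,3.
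\]
\end{lemma}

\begin{proof}
Through dimension $18$, the only nonzero homotopy groups of these $C_p$ are $\pi_{10}C_3=\Z_3\{\beta_1\}$ and $\pi_{13}C_3=\Z_3\{\beta_1\alpha_1\}$. The $k$-invariant joining them is nonzero, hence equal to $\pm P^1$. For $X=\Sigma^k\cp^n$ we get an exact sequence
\[
H^9(X;\Z_3)\xrightarrow{P^1}H^{13}(X;\Z_3)\to[X,C_3]\to H^{10}(X;\Z_3)\xrightarrow{P^1}H^{14}(X;\Z_3).
\]
Now use $P^1x^j=jx^{j+2}$.
\end{proof}

\subsection{The Circle Transfer}

In this subsection and the next, everything is localized at $2$.

\begin{lemma}\label{lem:t}
There is a class $t\in\{\Sigma\cp^6,S^0\}$ which restricts to a generator $\nu\in\pi_3^s$ on $\Sigma\cp^1$ and satisfies $t^2=\eta t$ in the stable cohomotopy ring of $\cp^6$.
\end{lemma}

\begin{proof}
For $z\in S^1$ and a line $\ell\subset\mathbb C^7$, let $\lambda(z,\ell)\in U(7)$ act by $z$ on $\ell$ and trivially on $\ell^\perp$. Let $\ell_0$ be the base point. Through $U(7)\to SG$, the map $\lambda(z,\ell)\lambda(z,\ell_0)^{-1}$ defines a unit in the stable cohomotopy ring of $S^1\times\cp^6$. This unit is trivial on $S^1\vee\cp^6$. It therefore equals $1+\iota t$ for a unique $t$, where $\iota$ is the class of the identity of $S^1$. The map restricts to a homeomorphism $S^1\wedge\cp^1\to SU(2)$, and $J\colon\pi_3SU(2)\to\pi_3^s$ is onto. So $t$ restricts to a generator.

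The Hopf construction on the multiplication of $S^1$ is $\eta$, so this multiplication pulls $\iota$ back to $\iota_1+\iota_2+\iota_1\iota_2\eta$. As $\lambda(zw,\ell)=\lambda(z,\ell)\lambda(w,\ell)$ and units commute, we obtain
\[
1+(\iota_1+\iota_2+\iota_1\iota_2\eta)t=(1+\iota_1t)(1+\iota_2t)
\]
on $S^1\times S^1\times\cp^6$. Compare the coefficients of $\iota_1\iota_2$ and use $2\eta=0$.
\end{proof}

The diagonal $\cp^6\to(\cp^6)^{\wedge j}$ factors through $\cp^6/\cp^{j-1}$, with degree one on the bottom cell. Also, $t$ is zero in mod $2$ homology. Hence:
\begin{equation}\label{eq:power}
\parbox{0.85\textwidth}{$t^j$ is pulled back from a class on $\Sigma^j(\cp^6/\cp^{j-1})$ which has Adams filtration at least $j$ and equals $\nu^j$ on the bottom cell.}
\end{equation}

\begin{lemma}\label{lem:t4}
The group $\{Y_{14},S^0\}$ is cyclic of order $4$, and $4\nu t=0$.
\end{lemma}

\begin{proof}
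The kernel of $\eta$ on $\pi_{14}^s$ is $\Z_2\{\sigma^2\}$, and $\pi_{16}^s/\eta\pi_{15}^s=\Z_2\{\eta^*\}$. So $\{Y_{14},S^0\}$ has order $4$. Let $b$ be an extension of $\sigma^2$ over $Y_{14}$. Put $Z=\Sigma^4(\cp^6/\cp^3)$, so that $Z/S^{12}\simeq Y_{14}$.

We compare the Adams spectral sequences for maps from $Y_{14}$ and from $Z$ to $S^0$. The $E_2$-term of the sphere vanishes in stems $12$ and $13$. Thus $\{Y_{14},S^0\}\cong\{Z,S^0\}$, and the map of $E_2$-terms is bijective in stem $0$ and surjective in stem $1$. In these two stems both $E_2$-terms vanish in filtrations $\leq1$. Indeed, the only candidate is $h_4$ on the $14$-cell, and it does not extend over the $16$-cell because $h_1h_4\neq0$.

It follows that $b$ is detected by a class $\bar b$ of filtration $2$ which restricts to $h_3^2$. Since $h_0h_3^2\neq0$ in $E_2$, we have $h_0\bar b\neq0$. A differential hitting this class would start in filtration $\leq1$, so there is none in either spectral sequence. Hence $b$ has order $4$, and the nonzero elements $\pm b,2b$ of $\{Z,S^0\}$ have filtration at most $3$. By \eqref{eq:power}, $t^4=0$. Therefore $4\nu t=\eta^3t=t^4=0$.
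\end{proof}

\subsection{The $2$-Primary Part}

Write $C=C_2$. Its nonzero homotopy groups through dimension $18$ are
\[
\begin{array}{c|cccccccc}
i&6&8&9&14&15&16&17&18\\\hline
\pi_iC&\Z_2&\Z_2&\Z_2&\Z_2^2&\Z_2&\Z_2&\Z_2^2&\Z_8\\
\text{generators}&\nu^2&\varepsilon&\nu^3&\sigma^2,\kappa&\eta\kappa&\eta^*&\eta\eta^*,\nu\kappa&\nu^*
\end{array}
\]
Within this table, composition with $\eta$ acts by $\varepsilon\mapsto\nu^3$, $\kappa\mapsto\eta\kappa$ and $\eta^*\mapsto\eta\eta^*\mapsto4\nu^*$, and kills the other generators.

We recall the description of stable Toda brackets by extensions \cite[Prop.~1.9]{Toda}:
\begin{equation}\label{eq:toda}
\parbox{0.85\textwidth}{if $\delta\in\langle2,\theta,\gamma\rangle$, then $\theta$ has an extension $\bar\theta$ over the mapping cone of $\gamma$ such that $2\bar\theta$ is the pullback of $\delta$ from the top cell.}
\end{equation}

\begin{lemma}\label{lem:M}
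For $3\leq d\leq16$, the nonzero groups $M_d=[Y_d,C]$ are
\[
M_4\cong M_9\cong\Z_2,\qquad M_{12}\cong\Z_2^2,\qquad M_6\cong M_{14}\cong M_{15}\cong M_{16}\cong\Z_4.
\]
The groups $M_4$ and $M_{12}$ are pulled back from the top cell. Each of $M_6$ and $M_9$ is generated by any class that is nonzero on the bottom cell.
\end{lemma}

\begin{proof}
The exact sequence
\[
0\to\pi_{d+2}C/\eta\,\pi_{d+1}C\to M_d\to\ker(\eta\colon\pi_dC\to\pi_{d+1}C)\to0
\]
gives everything except that $M_6$, $M_{14}$ and $M_{15}$, each of order $4$, are cyclic. For $M_{14}$ this follows from Lemma~\ref{lem:t4}, as $\phi$ maps $\{Y_{14},S^0\}$ onto it. For $M_6$, apply \eqref{eq:toda} to $\varepsilon\in\langle2\nu,\nu,\eta\rangle\subseteq\langle2,\nu^2,\eta\rangle$.

For $M_{15}$, we show that $\langle2,\eta\kappa,\eta\rangle$ contains $\nu\kappa$ modulo $\im J$. The Adams differential $d_2e_0=h_1^2d_0$ gives $\langle h_0,h_1d_0,h_1\rangle=h_0e_0=h_2d_0$ in $E_3$, with no indeterminacy. The only classes of filtration $\leq3$ in stems $16$ and $17$ are the permanent cycles $h_1h_4$ and $h_1^2h_4$. So there are no crossing differentials, and by Moss's theorem \cite[Thm.~1.2]{Moss} the class $h_2d_0$ detects an element of the Toda bracket. This element has the form $\nu\kappa+a\eta^2\rho+a'\bar\mu$, where $\eta^2\rho\in\im J$. The bracket $\langle\eta,2,\eta\kappa\rangle$ contains $2\nu\kappa=0$, so
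\[
\eta\langle2,\eta\kappa,\eta\rangle=\langle\eta,2,\eta\kappa\rangle\eta=\eta^2\pi_{16}^s\subseteq\ker d_{\mathbb R}.
\]
Since $d_{\mathbb R}(\eta\bar\mu)\neq0$, we get $a'=0$. Now \eqref{eq:toda} applies.
\end{proof}

The next statement is the main step. Put $\Gamma_{n,k}=[\Sigma^k\cp^n,C]$.

\begin{prop}\label{prop:split}
For $m=2,4$ and $1\leq k\leq7$, the restriction $\Gamma_{6,k}\to\Gamma_{m,k}$ is split surjective.
\end{prop}

\begin{proof}
By \eqref{eq:pieces}, $\Gamma_{2,k}=M_{k+2}$ and there is an exact sequence
\[
\Gamma_{4,k+1}\to\Gamma_{2,k+1}\to M_{k+6}\to\Gamma_{4,k}\to\Gamma_{2,k}.
\]
For $k=1,5$ we have $M_{k+2}=M_{k+6}=0$, and there is nothing to prove.

For $k=2,4,7$ we have $M_{k+6}=0$, so $\Gamma_{4,k}$ injects into $\Gamma_{2,k}$ and it suffices to treat $m=2$. The groups $\Gamma_{2,k}$ are $M_4,M_6,M_9$, cyclic of orders $2,4,2$. By Lemma~\ref{lem:M} and \eqref{eq:power}, the classes
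\[
\phi(t^2),\qquad\phi(\nu t),\qquad\phi(\nu^2t)
\]
restrict to generators. They are killed by $2,4,2$, because $t^2=\eta t$, $4\nu t=0$ and $2\nu^2=0$. So they define sections.

For $k=3,6$ we have $\Gamma_{2,k}=0$. The cases $k=4,7$ just proved show that $M_{k+6}\to\Gamma_{4,k}$ is an isomorphism. If $k=3$, then $\phi(t^3)$ restricts to the generator by \eqref{eq:power}, and $2t^3=0$.

If $k=6$, it suffices to extend each $\theta\in\pi_{14}^s$ from the bottom cell of $W=\Sigma^6(\cp^6/\cp^3)$ to a stable cohomotopy class killed by $2$. Since $Sq^2x^4=0$, we have $W\simeq(S^{14}\vee S^{16})\cup e^{18}$. Since $Sq^4x^4=0$, the quotient $W/S^{16}$ is the mapping cone of an even multiple $2a\nu$. By \cite[Cor.~3.7]{Toda},
\[
\langle2,\theta,2a\nu\rangle\supseteq\langle2,\theta,2\rangle\,a\nu\ni\theta\eta\cdot a\nu=0.
\]
So \eqref{eq:toda} supplies the extension.
\end{proof}

\subsection{The Resulting Groups}

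Let $1\leq n,k\leq6$, and let $m$ be the largest even integer less than $n$. By Proposition~\ref{prop:split}, both $\Gamma_{n,k}\to\Gamma_{m,k}$ and $\Gamma_{n,k+1}\to\Gamma_{m,k+1}$ are split surjective. Hence
\[
\Gamma_{n,k}\cong\Gamma_{m,k}\oplus[\Sigma^k(\cp^n/\cp^m),C].
\]
Let $\tau_i=\pi_iC\oplus\Tors\pi_iBSO$ be the $2$-primary torsion of $\pi_i(G/O)$. For $i\leq16$ it is $\Z_2$ if $i=2,6,8,10,15,16$, it is $\Z_2^2$ if $i=9,14$, and it is zero otherwise. Induction on $n$ and Lemma~\ref{lem:KO} give
\begin{equation}\label{eq:formula}
(\Tors\sN_{n,k})_{(2)}\cong\tau_k\oplus\bigoplus_{i=1}^{\lfloor n/2\rfloor}M_{k+4i-2}\oplus
\begin{cases}\tau_{2n+k}&n\text{ odd},\\0&n\text{ even},\end{cases}
\end{equation}
where the last summand is pulled back from the top cell. Inserting Lemma~\ref{lem:M} and adding Lemma~\ref{lem:odd} yields Table~\ref{tab:N}. For odd $k$ the group $\sN_{n,k}$ is finite, by Lemma~\ref{lem:KO}.

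\begin{table}[ht]
\centering
$\begin{array}{|c|c|c|c|c|c|c|}\hline
k\backslash n&1&2&3&4&5&6\\\hline
1&0&0&0&0&0&0\\\hline
2&\Z_2&\Z_2^2&\Z_2^3&\Z_2^2\oplus\Z_3&\Z_2^2\oplus\Z_3&\Z_2^4\\\hline
3&0&0&\Z_2^2&\Z_2&\Z_2\oplus\Z_3&\Z_2\oplus\Z_3\\\hline
4&\Z_2&\Z_4&\Z_4\oplus\Z_2\oplus\Z_3&\Z_4\oplus\Z_3&\Z_4\oplus\Z_2^2\oplus\Z_3&\Z_4^2\oplus\Z_3\\\hline
5&0&0&0&0&\Z_2&\Z_4\\\hline
6&\Z_2^2&\Z_2\oplus\Z_3&\Z_2\oplus\Z_3&\Z_2^3&\Z_2^4&\Z_4\oplus\Z_2^3\\\hline
\end{array}$
\medskip
\caption{The groups $\Tors\sN_{n,k}$}\label{tab:N}
\end{table}

\section{The Surgery Obstruction}\label{sec:obstr}

In this section $1\leq n\leq6$ and $1\leq l\leq3$. Gluing on the identity of $\cp^n\times D^{2l}$ does not change a surgery obstruction. We may therefore compute $\sigma_{n,2l}$ on the closed manifold $\cp^n\times S^{2l}$, by pulling back along its collapse onto $X=\Sigma^{2l}\cp^n_+$.

\subsection{The Arf Invariant}

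We use Sullivan's formula \cite{RS} in the smooth form due to Brumfiel, Madsen and Milgram \cite{BMM}. There are classes $K_{2^i-2}\in H^{2^i-2}(G/O;\Z_2)$, $i\geq2$, with the following property. If $M$ is a closed smooth manifold of dimension $2$ modulo $4$ with total Wu class $V$, then the Arf invariant of $f\colon M\to G/O$ is
\begin{equation}\label{eq:arf}
\Big\langle V^2\sum_{i\geq2}f^*K_{2^i-2},[M]\Big\rangle.
\end{equation}

\begin{lemma}\label{lem:arf}
The map $\sigma_{3,4}$ is zero. In every other case with $n+l$ odd, $\sigma_{n,2l}\colon\sN_{n,2l}\to\Z_2$ is split surjective.
\end{lemma}

\begin{proof}
The manifold $\cp^3\times S^4$ has $V=1$, and its dimension is not of the form $2^i-2$. So \eqref{eq:arf} vanishes.

The classes $\eta^2,\nu^2,\sigma^2$ have order two and Kervaire invariant one. If $l=2$ and $n=1,5$, pull back $\nu^2$, respectively $\sigma^2$, from the top cell. If $l=1,3$, pull back $\eta^2$, respectively $\nu^2$, from $S^{2l}$; here $n$ is even, so $\langle V^2,[\cp^n]\rangle=1$. In each case \eqref{eq:arf} equals $1$.
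\end{proof}

\subsection{The Signature}

Let $n+l$ be even, so that $\dim X\leq16$. Cup products vanish in $X$, so $1-\hat A$ and $\sL-1$ are additive on $\KO(X)$. Write $\ph_m$ for the component of the Pontryagin character in degree $4m$, and $B_{2m}$ for the Bernoulli numbers. The expansion of $\log\hat A$ \cite[Sec.~5]{AdII} reads
\begin{equation}\label{eq:ahat}
1-\hat A(\xi)=\sum_{m=1}^4\frac{B_{2m}}{4m}\ph_m\xi
=\frac{\ph_1\xi}{24}-\frac{\ph_2\xi}{240}+\frac{\ph_3\xi}{504}-\frac{\ph_4\xi}{480}.
\end{equation}

\begin{lemma}\label{lem:lattice}
As $\xi$ runs through the stable bundles underlying elements of $[X,G/O]$, the class $1-\hat A(\xi)$ runs through the lattice $\Lambda=\ph\KO(X)$.
\end{lemma}

\begin{proof}
These classes form a group $\Lambda'$. A fibre homotopy trivial bundle is spin. Comparing its $KO$-theory Thom class with that of the trivial bundle gives $\hat A(\xi)^{-1}\in1+\Lambda$; see \cite{AH}. Thus $\Lambda'\subseteq\Lambda$.

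Fix a prime $p$ and a positive integer $q$ generating $(\Z/p^2)^\times$, with $q=3$ if $p=2$. By the Adams conjecture \cite{Quillen}, for each $\zeta\in\KO(X)$ some $q^e(\psi^q-1)\zeta$ lifts to $G/O$. By \eqref{eq:ahat},
\[
D\Lambda_{(p)}\subseteq\Lambda'_{(p)}\subseteq\Lambda_{(p)},
\]
where $D$ multiplies $H^{4m}(X;\Q)$ by $(q^{2m}-1)B_{2m}/4m$. For $m=1,\dots,4$, the integer $q^{2m}-1$ has the same $p$-adic valuation as $24,240,504,480$, respectively \cite[Sec.~2]{AdII}. So $\det D$ is a unit in $\Z_{(p)}$, and both inclusions are equalities.
\end{proof}

\begin{lemma}\label{lem:sign}
The cyclic group $\coker\sigma_{n,2l}$ has the following order:
\[
\begin{array}{c|cccccc}
(n,2l)&(3,2)&(5,2)&(2,4),(4,4),(6,4)&(1,6)&(3,6)&(5,6)\\\hline
\text{order}&4&2&2&28&16&8
\end{array}
\]
\end{lemma}

\begin{proof}
Let $\Psi^a$ multiply $H^{2i}$ by $a^i$. The identity
\[
\frac{u}{\tanh u}=\Big(\frac{u}{\sinh u}\Big)^2\,\frac{\sinh2u}{2u}
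\]
gives $\sL=(\Psi^2\hat A)^2/\Psi^4\hat A$. On $X$ this becomes $\sL-1=(\Psi^4-2\Psi^2)(1-\hat A)$. By the signature theorem and Lemma~\ref{lem:lattice}, the image of $\sigma_{n,2l}$ consists of the integers
\[
s(\zeta)=\tfrac18\big\langle\sL(\cp^n)\,(\Psi^4-2\Psi^2)\ph\zeta,\ [\cp^n\times S^{2l}]\big\rangle,\qquad\zeta\in\KO(X).
\]

Let $\zeta_j$ be the realification of the product of the Bott class of $S^{2l}$ with the $j$th power of the Hopf line bundle, $j\geq0$. The class $\zeta_0$ generates the summand $\KO(S^{2l})$. So by Lemma~\ref{lem:KO}, $\KO(X)$ is generated by the $\zeta_j$ and the pullback $\omega$ of a generator from the top cell. For $\dim X=8,12,16$, the class $\ph\omega$ is $1,2,1$ times an integral generator. Hence, up to sign,
\[
s(\omega)=28,\ 992,\ 8128.
\]
Next, $\ph\zeta_j=y(e^{jx}+(-1)^le^{-jx})$, where $y$ generates $H^{2l}(S^{2l})$. Since $n+l$ is even, the two terms contribute equally, and
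\begin{equation}\label{eq:sj}
s(\zeta_j)=4^{l-1}P_n(2j)-2^{l-1}P_n(j),\qquad
P_n(j)=\big\langle e^{2jx}(x/\tanh x)^{n+1},[\cp^n]\big\rangle.
\end{equation}
The substitution $z=\tanh x$ shows that $P_n(j)$ is the coefficient of $z^n$ in $(1+z)^{j-1}(1-z)^{-j-1}$. This series is integral and congruent to $(1-z^2)^{-1}$ modulo $2$, so $P_n(j)$ is even for odd $n$. We also have
\[
P_n(1)=n+1,\qquad P_n(2)=(n+1)^2,\qquad P_1(j)=2j,\qquad P_3(j)=\tfrac43j(j^2+2)\in4\Z.
\]

If $l=2$, all the generators have even values and $s(\zeta_0)=2$. If $(n,2l)=(1,6)$, then $s(\zeta_j)=56j$ and $s(\omega)=28$. For $(n,2l)=(3,2),(5,2),(3,6),(5,6)$, formula \eqref{eq:sj} shows that every $s(\zeta_j)$ is divisible by $4,2,16,8$, respectively. The greatest common divisors of $s(\zeta_1)$ and $s(\omega)$ are
\[
\gcd(12,28)=4,\quad\gcd(30,992)=2,\quad\gcd(240,992)=16,\quad\gcd(552,8128)=8.\qedhere
\]
\end{proof}

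\section{Proofs of Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be even. If $2n+k\equiv0\pmod4$, or if $(n,k)=(3,4)$, then $\sigma_{n,k}$ vanishes on torsion and $T_{n,k}$ is the entry of Table~\ref{tab:N}. Otherwise Lemma~\ref{lem:arf} removes one summand $\Z_2$ from that entry.

Let $k$ be odd. The subgroup in \eqref{eq:ses} is given by Lemmas~\ref{lem:arf} and~\ref{lem:sign}, and the quotient by Table~\ref{tab:N}. This proves the theorem in the form stated in \cite{KMII}. It remains to split \eqref{eq:ses} in the four cases where both ends are nonzero.

For $(n,k)=(3,3),(5,5)$, pullback from the top cell is an isomorphism $\pi_{2n+k}(G/O)\to\sN_{n,k}$, by \eqref{eq:formula} and Lemma~\ref{lem:odd}. It is covered by the connected sum homomorphism $\Theta_{2n+k}\to\sS_{n,k}$. The maps $\Theta_9\to\pi_9(G/O)$ and $\Theta_{15}\to\pi_{15}(G/O)$ are split surjective \cite{Bru68}, so \eqref{eq:ses} splits.

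For $(n,k)=(4,3),(6,3)$, the $2$-part of $\sN_{n,3}$ is generated by the image of $t^3=t^2\eta$. We must lift it to an element of order two. The surgery sequence is the homotopy sequence of a fibration
\[
F\to E=\operatorname{Map}(\cp^n,G/O)\to B,
\]
where $B$ is an infinite loop space with $\pi_iB=L_{2n+i}(\Z)$ \cite[Ch.~17A]{Wall}. Let $f\in\pi_2E=\sN_{n,2}$ be the image of $t^2$ or of $t^2+\eta^2$, whichever has Arf invariant zero (see the proof of Lemma~\ref{lem:arf}). Lift it to $\tilde f\in\pi_2F$. Since $\pi_3(G/O)=0$, the element $\tilde f\circ\eta\in\pi_3F$ lifts the image of $t^3$. Up to sign, its double is the Whitehead square $[\tilde f,\tilde f]$.

Use the multiplication of $E$ to form $f\cdot f\colon S^2\times S^2\to E$. On $S^2\vee S^2$ this map lifts to $\tilde f\vee\tilde f$. Its composite to $B$ therefore factors through a class $w\in\pi_4B\cong\Z$ with $\partial w=\pm[\tilde f,\tilde f]$. As $f$ has finite order, $f\cdot f$ is zero on $H_4(-;\Q)$, and hence so is $w$. The rational Hurewicz map of an $H$-space is injective, so $w=0$. Thus $2(\tilde f\circ\eta)=0$.
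\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
An element of $[\cp^n,G/O]$ has finite order exactly when its rational Pontryagin classes vanish. So \eqref{eq:sullivan} identifies the $p$-primary torsion, as a set, with $\Tors\KO(\cp^n)_{(p)}\times[\cp^n,C_p]$. Lemma~\ref{lem:odd} deals with odd $p$. For $p=2$ and $2\leq n\leq6$, the first factor is trivial except for a $\Z_2$ on the top cell of $\cp^5$.

Since $C$ is $5$-connected, the second factor is $[\cp^n/\cp^2,C]$. For $n=2,3,4$ this is $0$, $\pi_6C$, $M_6$. For $n=5,6$ it consists of the elements of $M_6$ that extend over the $10$-cell, because $\pi_iC=0$ for $10\leq i\leq12$. As $Sq^2x^4=0$ and $Sq^4x^3=x^5$, that cell is attached by an odd multiple of $\nu$ to the $6$-cell. Since $\nu^3\neq0$ in $\pi_9C$, exactly the two elements vanishing on the $6$-cell extend.

The $2$-primary torsion thus has order $2,4,4,2$ for $n=3,4,5,6$. For $n=4$ it is pulled back from torsion classes on the suspension $Y_6$, so it is $\Z_4$. For $n=5$ it is pulled back from torsion classes on $\cp^5/\cp^3\simeq S^8\vee S^{10}$, so it is $\tau_8\oplus\tau_{10}=\Z_2^2$.

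For $n=4,6$ the signature obstruction vanishes on torsion. For $n=3$ the nonzero torsion element is $\nu^2$ on the top cell, which has Arf invariant one. For $n=5$ we have $V^2=1+x^4$, so \eqref{eq:arf} equals $\langle x^4f^*K_2,[\cp^5]\rangle$. This vanishes for $f$ of finite order, since such an $f$ is trivial on $\cp^2$.
\end{proof}

\end{document}
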